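# Exact limits of effective temperature consistency in collisional active baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trapped tracer driven by self-propelled walkers was recently found to give the same effective temperature in several measurements, although its collision times are not Poissonian and its velocity is not Gaussian. We determine exactly when such agreement is insensitive to the timing of collisions. For a harmonic trap and a general Markovian collision rule, we prove that the fluctuation-dissipation relation and equipartition hold for all stationary collision statistics if and only if the rule is of one of two types. Either it preserves a Maxwellian, or the mean and mean square of the outgoing velocity are linear and quadratic in the incoming one. The work fluctuation relation holds for all statistics and forces only in the first case. We also show that unresolved bursts of collisions produce an effective mass, and we bound the deviations caused by fixed-speed walkers, correlated impacts and drag.

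## 1. Introduction

A particle in a harmonic trap can measure the temperature of a thermal bath in several ways. Its position and velocity variances give the temperature through equipartition. Its relaxation gives it through the fluctuation-dissipation relation (FDR) [1], and the work done on it gives it through a fluctuation relation (FR). The readings agree, and they do not depend on how often the particle is hit.

In a nonequilibrium steady state (NESS), each method defines its own effective temperature, and the values generally differ [2–4]. Boriskovsky, Goerlich, Lindner and Roichman nevertheless found agreement for a light ball struck by bristlebots in a parabolic bowl [5,6]. It required an effective mass, and it failed for few walkers and for a heavy tracer. They regarded it as unexpected because the tracer is inertial and the collision times are non-exponential and correlated. A later experiment showed that colored noise can preserve a work relation while violating a response relation [7].

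Two mechanisms for agreement are known from kinetic theory. An inelastic tracer in a Maxwellian gas relaxes to a Maxwellian at a reduced temperature [8]. In Maxwell models, whose collision rate does not depend on velocity, the FDR holds despite non-Gaussian velocities [9–11], and effective temperatures have been derived for Poisson shot noise [12]. Kicks at renewal times were studied in Refs. [13,14]. Small violations occur in driven hard-sphere gases [15], and within the linear generalized Langevin equation the Jarzynski equality requires Gaussian noise [16]. These results concern particular models and do not say whether other mechanisms exist.

In this work, we classify the collision rules that give a consistent temperature regardless of the collision statistics. Our main result is the theorem of Section 2: the two known mechanisms survive arbitrary stationary timing, and there is no third. The first half is an elementary extension of the works above. The converse is the main contribution, and to our knowledge it is new. All results are analytical.

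## 2. Model setup and basic characterization

A tracer of mass $m$ moves in the potential $\kappa x^2/2$, with frequency $\omega_0=\sqrt{\kappa/m}$. As in Ref. [6], we follow one coordinate and set $k_B=1$. Section 5 covers higher dimensions.

**Properties of the bath.–** The bath is specified by a *record* and a *rule*. The record is the sequence of encounter times. It may be any stationary point process with finite positive rate and no simultaneous events, independent of the tracer. Its gaps may have any distribution and any correlations.

At each encounter, the velocity jumps from $v$ to a value $v'$ drawn from the rule $K(v,dv')$. The outcome $v'=v$ is allowed, so the probability of an actual impact may depend on $v$. We assume:

- **(K1)** $K$ is symmetric under $(v,v')\to(-v,-v')$ and weakly continuous in $v$. The mean $E[v'|v]$ is Lipschitz.
- **(K2)** Fast tracers are slowed: for each even $r\ge2$, $E[v'^r|v]\le\lambda_rv^r+C_r$ with $\lambda_r<1$.
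- **(K3)** Under repeated encounters without a trap, the law of $v$ converges weakly to a law $f$, uniformly for bounded initial velocities. The law $f$ is not a point mass.

Then $f$ is symmetric, is invariant under $K$, and has all moments. We define
$$T=m\int v^2f(dv),\qquad q=x\sqrt{\kappa/T},\qquad p=v\sqrt{m/T},$$
and measure time in units of $\omega_0^{-1}$ in derivations. A free flight of duration $\theta$ is the rotation
$$U_\theta(q,p)=(q\cos\theta+p\sin\theta,\;p\cos\theta-q\sin\theta).$$
Let $a(p)=E[p'|p]$ and $b(p)=E[p'^2|p]$. Both are continuous. The function $a$ is odd and grows at most linearly, and $b$ is even and grows at most quadratically.

We call the rule **Maxwellian** if $f$ is Gaussian; detailed balance is not required. We call it **linear** if
$$a(p)=\alpha p,\qquad b(p)=\beta p^2+1-\beta .\tag{1}$$
By (K2), $\alpha^2\le\beta<1$.

An impact with a walker of mass $m_b$ and velocity $u$, with restitution coefficient $e_n$, gives
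$$v'=\alpha v+(1-\alpha)u,\qquad \alpha=\frac{m-e_nm_b}{m+m_b}.\tag{2}$$
Suppose that every encounter is an impact, and that the $u$ are independent and symmetric with all moments finite. We call this the *additive rule*. It is linear for any law of $u$, with $T=m\langle u^2\rangle(1-\alpha)/(1+\alpha)$. In scaled form it reads $p'=\alpha p+\sqrt{1-\alpha^2}\,\xi$, with $\langle\xi^2\rangle=1$.

**Observables of the tracer.–** The tracer starts with $q$ and $p$ independent, each with the scaled law $f$. Brackets denote the ensemble average combined with a long-time average. We set
$$T_{\rm kin}=m\langle v^2\rangle,\qquad T_{\rm pot}=\kappa\langle x^2\rangle,\qquad C_{xx}(t)=\langle x(t)x(0)\rangle .$$

Since $K$ does not depend on position, a constant force $F_0$ translates the NESS by $F_0/\kappa$. In scaled units the shift is $d=F_0/\sqrt{\kappa T}$. Let $R_x(t)$ be the mean position after the force is removed at $t=0$. The FDR states that, to first order in $F_0$,
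$$R_x(t)=\frac{F_0}{T_{\rm eff}}\,C_{xx}(t),\qquad t\ge0.\tag{3}$$

For $W=F_0x$ in the forced NESS, the work FR states that
$$\ln\frac{P(W)}{P(-W)}=\frac{2W}{T_{\rm FR}},\tag{4}$$
with $T_{\rm FR}$ independent of $F_0$. Here $2W$ is the work of suddenly reversing the force, and a thermal bath returns its own temperature. This convention differs from the one printed in Ref. [6], where $W$ is measured from the forced mean. A variable of zero mean cannot obey such a relation at finite temperature.

**Theorem.** *Under (K1)–(K3), the following statements are equivalent.*

*(i) The FDR holds for every record, with a $T_{\rm eff}$ that may depend on the record.*

*(ii) $T_{\rm kin}=T_{\rm pot}$ for every record.*

*(iii) $T_{\rm pot}$ is the same for every record.*

*(iv) The rule is Maxwellian or linear.*

*When they hold, $T_{\rm eff}=T_{\rm kin}=T_{\rm pot}=T$. The work FR holds for every record and force if and only if the rule is Maxwellian, and then $T_{\rm FR}=T$.*

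Section 3 proves sufficiency. Section 4 proves necessity, using only periodic records with a random phase. There, any long-time limit not assumed to exist is taken along a subsequence.

## 3. Effective temperatures

We now assume (iv), and examine the FDR (3.1), the partition of energy (3.2) and the work FR (3.3).

### 3.1 FDR temperature

Condition on the entire record. For both types of rule, at all times,
$$\langle q^2\rangle=\langle p^2\rangle=1,\qquad\langle qp\rangle=0.\tag{5}$$
For a Maxwellian rule, the standard Gaussian law of $(q,p)$ is preserved by flights and by encounters. For a linear rule, flights preserve Eq. (5), and an encounter gives $\langle qp'\rangle=\alpha\langle qp\rangle=0$ and $\langle p'^2\rangle=1$.

In the Maxwellian case, the forced state has density $e^{dq-d^2/2}$ relative to the unforced one. Differentiating at $d=0$ gives the mean response $d\langle q(t)q(0)\rangle$. This is Eq. (3) with $T_{\rm eff}=T$.

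In the linear case, let $G(t,t')$ be the ordered product of the rotations and of one factor ${\rm diag}(1,\alpha)$ per encounter between $t'$ and $t$. The conditional mean of $(q,p)$ evolves by $G$. The response is therefore $d\,G_{qq}(t,0)$, and by Eq. (5) the correlation is $G_{qq}(t,0)$. Averaging over records gives Eq. (3), now at every force amplitude. Except for resonant records, these averages do not depend on the initial preparation (SI, part D).

The FDR thus holds for each realization of the collision times, so their distribution and correlations cannot affect it. The velocity FDR of Ref. [6] is its time derivative.

### 3.2 Kinetic and potential energy partition

Equation (5) gives $T_{\rm kin}=T_{\rm pot}=T$. Hence (iv) implies (i)–(iii).

The experiment of Ref. [6] instead required a mass $\tilde m=\kappa/\Omega^2$ larger than $m$. Here $\Omega$ comes from fitting the velocity autocorrelation $C_{vv}$ to a solution of $\ddot C+\gamma\dot C+\Omega^2C=0$. If that fit is exact, then $\tilde m\langle v^2\rangle=T_{\rm pot}$ holds automatically for any stationary process with decaying correlations. Indeed, $C_{vv}=-\ddot C_{xx}$, so $C_{xx}$ solves the same equation. At $t=0$ it reads $-\langle v^2\rangle+\Omega^2\langle x^2\rangle=0$. That comparison therefore tests the form of the fit.

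An independent mass can be taken from the response. For a frame interval $\Delta$, define $m_\Delta$ and $v_\Delta$ by
$$R_x(0)-R_x(\Delta)=\frac{F_0\Delta^2}{2m_\Delta},\qquad v_\Delta=\frac{x(\Delta)-x(0)}{\Delta}.$$
Since $\Delta^2\langle v_\Delta^2\rangle=2[C_{xx}(0)-C_{xx}(\Delta)]$, the FDR gives
$$m_\Delta\langle v_\Delta^2\rangle=T\tag{6}$$
at every frame rate. Also $\langle v_\Delta^2\rangle\le\langle v^2\rangle$, so $m_\Delta\ge m$.

Clustered collisions can make this mass arbitrarily large. Take a linear rule, and let a fraction $\nu$ of the time be occupied by fixed intervals (bursts) in which the gaps are at most $\delta$. The conditional velocity correlation $G_{pp}$ changes at rate at most 1 in flight, and is multiplied by $\alpha$ at an encounter. Across $n$ encounters of one burst, it is therefore at most $|\alpha|^n+\delta/(1-|\alpha|)$ in modulus.

As $\delta\to0$, the displacement during bursts thus vanishes in mean square. The root mean square of the remaining displacement of $q$ is at most the time spent outside bursts. That time is a fraction of the frame with mean $1-\nu$, and its square has no larger mean. Hence
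$$\liminf_{\delta\to0}m_\Delta\ge\frac{m}{1-\nu}.\tag{7}$$
An enhanced mass that depends on the frame rate, as reported in Ref. [6], is therefore compatible with an exact FDR.

### 3.3 Effective temperature based on work FR

For a Maxwellian rule, $x$ is Gaussian with mean $F_0/\kappa$ and variance $T/\kappa$. Equation (4) follows with $T_{\rm FR}=T$.

Conversely, Eq. (4) implies the integral relation
$$\langle e^{-2W/T_{\rm FR}}\rangle=1.\tag{8}$$
In the unforced NESS this reads $\langle e^{-yq}\rangle=e^{yd}$, with $y=2dT/T_{\rm FR}$. If it holds for all forces, the position is a centered Gaussian. Section 4 shows that this is possible for all records only if the rule is Maxwellian.

For other rules, Eq. (8) defines a force-dependent $T_{\rm FR}$, which can be close to $T$. Take the additive rule with walkers of fixed speed and random heading, so that $u=u_0\cos\vartheta$ with $\vartheta$ uniform. Suppose that no gap exceeds $\tau_*$, where $\omega_0\tau_*\le1$. The SI (part E) shows that
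$$1-Qd^2\le\frac{T_{\rm FR}}{T}\le1,\qquad Q=\frac{1+|\alpha|}{1-|\alpha|}(\omega_0\tau_*)^2,\tag{9}$$
whenever $Qd^2\le1/4$. With frequent collisions, the FR temperature joins the others even under strong forcing.

## 4. Limitations of a consistent effective temperature

We now prove the converse. The idea is to use collision timing to prepare many nearly Gaussian states. If $f$ is not Gaussian, these states force at least half of the even Hermite coefficients of $b$, and of the primitive of $a$, to vanish. A function of polynomial growth with such gaps must be a polynomial.

Laws are said to converge when the averages of all continuous functions of polynomial growth converge. We write $H_j$ for the probabilists' Hermite polynomials. The variables $X$ and $Z$ are independent of everything else; $X$ has the scaled law $f$, and $Z$ is standard normal. For a function $\phi$, set $\phi_j=E[\phi(Z)H_j(Z)]$.

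**Step 1: States that the bath can prepare.–** Let $\Pi$ be the operation that replaces $p$ by an independent copy of $X$. It is the limit of a dense burst of encounters. A *word* is a finite sequence of the operations $U_\theta$, $K$ and $\Pi$. Let $\mathcal R$ be the closure of the set of laws obtained from $f\otimes f$ by words. The three operations are continuous, so they preserve $\mathcal R$. Every law in $\mathcal R$ is symmetric under $(q,p)\to(-q,-p)$.

We claim that *each of (i), (ii) and (iii) implies Eq. (5) for every law in $\mathcal R$.*

Let a word $\mathsf w$ produce the law $\rho$. Consider the periodic record whose cycle is, in order of time,
$$\Pi,\quad U_{\pi/2},\quad\Pi,\quad\mathsf w,\quad U_\theta .\tag{10}$$
The first three operations turn any state into $f\otimes f$. Part A of the SI constructs genuine records, with finite bursts and distinct encounter times, whose averages converge to those of this cycle. Part B shows that the FDR implies $T_{\rm kin}=T_{\rm pot}$ for those records. It remains to treat (ii) and (iii).

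Assume (ii). In flight, $d\langle qp\rangle/dt=\langle p^2-q^2\rangle$, so the changes of $\langle qp\rangle$ over the flights of a cycle sum to zero. The quarter-period flight contributes zero, and the flights in $\mathsf w$ do not involve $\theta$. Therefore
$$\langle qp\rangle_{U_\theta\rho}=\langle qp\rangle_\rho\cos2\theta+\tfrac12\langle p^2-q^2\rangle_\rho\sin2\theta$$
is independent of $\theta$. The covariance of $\rho$ is thus a multiple of the identity. The same holds for $\Pi\rho$, whose variances are $\langle q^2\rangle_\rho$ and 1. This gives Eq. (5).

Assume (iii). As $\theta\to\infty$, the last flight dominates the cycle and $T_{\rm pot}/T\to\frac12\langle q^2+p^2\rangle_\rho$. This value is the same for all words, and it equals 1 for the empty word. Applied to $\Pi U_\theta\rho$, it gives $\langle q^2\rangle_{U_\theta\rho}=1$ for all $\theta$, which is Eq. (5).

The claim extends to the closure by continuity. Applying it to $K\rho$ gives
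$$\langle q\,a(p)\rangle_\rho=0,\qquad\langle b(p)\rangle_\rho=1,\qquad\rho\in\mathcal R.\tag{11}$$

**Step 2: Nearly Gaussian states.–** Let $\mathcal Y$ be the set of laws of $q$ in states of $\mathcal R$. By rotation, it contains the law of every projection $q\cos\theta+p\sin\theta$. Write $c=\cos\theta$ and $s=\sin\theta$. If $Y\in\mathcal Y$, then $\Pi$ followed by a rotation shows that $\mathcal R$ contains the state
$$q=cX-sY,\qquad p=sX+cY.\tag{12}$$
In particular, $cY+sX\in\mathcal Y$. Iterate this $n$ times with $\cos^n\theta=\varepsilon$, and let $n\to\infty$. The central limit theorem, with bounded moments of every order, gives
$$Y_\varepsilon=\varepsilon Y+\sqrt{1-\varepsilon^2}\,Z\in\mathcal Y,\qquad0\le\varepsilon\le1.$$
For continuous $\Psi$ of polynomial growth, differentiating the Gaussian kernel (Mehler's formula) gives
$$\partial_\varepsilon^lE\,\Psi(Y_\varepsilon)\big|_{\varepsilon=0}=E[H_l(Y)]\;E[H_l(Z)\Psi(Z)].\tag{13}$$

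From now on, suppose that $f$ is not Gaussian. Set $\mu_i=E\,H_i(X)$. A Gaussian is determined by its moments, so there is a smallest $N>0$ with $\mu_N\ne0$. It is even and at least 4.

Let $\mathcal E$ be the set of $l\ge0$ such that $E\,H_l(Y)\ne0$ for some $Y\in\mathcal Y$. It contains 0. The Hermite addition formula reads
$$H_n(cY+sX)=\sum_i\binom ni c^{n-i}s^iH_{n-i}(Y)H_i(X).\tag{14}$$
If $E\,H_l(Y)\neq0$ and $n=l+N$, its average is a homogeneous polynomial in $(c,s)$ with a nonzero coefficient. So $l\in\mathcal E$ implies $l+N\in\mathcal E$. In particular, $\mathcal E$ contains all multiples of $N$.

**Step 3: Vanishing coefficients.–** Let $A(p)=\int_0^pa$, so that $A_{j+1}=a_j$. For each $n\in\{2,4,\dots,N\}$ we prove the following alternative.

- If $n\in\mathcal E$, then $A_j=b_j=0$ for $j=n,\,n+N,\,n+2N,\dots$
- If $n\notin\mathcal E$, then $A_j=b_j=0$ for $j=N+2-n,\,2N+2-n,\dots$

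*First case.* In the state (12), $\partial_\theta p=q$, so Eq. (11) gives $\partial_\theta E\,A(p)=0$. Hence $E\,A(Y)=E\,A(X)$ for all $Y\in\mathcal Y$. Equation (11) also gives $E\,b(Y)=1$. Replace $Y$ by $Y_\varepsilon$ and use Eq. (13). This yields $A_l=b_l=0$ for every positive $l\in\mathcal E$.

*Second case.* Every projection of every state in $\mathcal R$ has $\langle H_n\rangle=0$. By Eq. (14), $\langle H_{n-i}(q)H_i(p)\rangle=0$ for all $i$. Applying this to $K\rho$ with $i=1$ and $i=2$ gives
$$\langle H_k(q)\phi(p)\rangle_\rho=0\quad\text{for}\quad(k,\phi)=(n-1,\,a)\ \text{ and }\ (n-2,\,b-1).$$
Note that $k<N$. Use the state (12) with $Y_\varepsilon$ in place of $Y$, and apply Eq. (13). For $l=0,N,2N,\dots$ and all $\theta$, we obtain
$$I_l(\theta)\equiv E\big[H_l(Z)\,H_k(cX-sZ)\,\phi(sX+cZ)\big]=0.$$

To expand $I_l$ at $\theta=0$, change the integration variable from $Z$ to $sX+cZ$. All $\theta$-derivatives then act on a Gaussian kernel and on polynomials. Each Taylor coefficient thus has the form $E[\phi(Z)P(Z)]$, where the polynomial $P$ does not depend on $\phi$. It can be computed by taking $\phi=H_j$.

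For $q=cX-sZ$ and $p=sX+cZ$, the generating function of the $H_j$ gives the identity of formal power series
$$E\big[H_l(Z)\,e^{y_1q+y_2p-(y_1^2+y_2^2)/2}\big]=(cy_2-sy_1)^l\sum_i\frac{\mu_i}{i!}(cy_1+sy_2)^i.$$
The Taylor series of $I_l$ is therefore that of
$$k!\sum_{i}\frac{\mu_i}{i!}\,\phi_{l+i-k}\;[y^k]\,(c-sy)^l(s+cy)^i,\tag{15}$$
where $[y^k]$ extracts a coefficient, and terms with $l+i<k$ are absent.

Only $i=0$ and $i\ge N$ contribute. The $i=0$ term is proportional to $\phi_{l-k}$. A term with $i\ge N$ is $O(\theta^{i-k})$. If the $i=0$ term vanishes, the coefficient of $\theta^{N-k}$ is $\mu_N\phi_{l+N-k}/(N-k)!$, and so $\phi_{l+N-k}=0$.

For $l=0$, the $i=0$ term is absent when $k>0$. When $k=0$, it equals $E\,b(Z)-1=0$. Induction on $l$ now gives $\phi_{N-k}=\phi_{2N-k}=\dots=0$. This is the second case.

**Step 4: Conclusion.–** Set $J=N/2$. One of the two cases occurs for at least half of the $J$ values of $n$. Within a case, different $n$ give different residue classes. Hence $A_{2i}=b_{2i}=0$ for all large $i$ in at least half of the residue classes modulo $J$. The following lemma, proved in the SI (part C), is a periodic analogue of Pólya's gap theorem [17].

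**Lemma.** *Let $\Phi$ be even, continuous and of polynomial growth, and let $J\ge2$. If $\Phi_{2i}=0$ for all large $i$ in at least half of the residue classes modulo $J$, then $\Phi$ is a polynomial.*

Thus $A$ and $b$ are even polynomials, and their growth limits their degree to two. Since $E\,b(X)=1$, Eq. (1) follows. This proves that each of (i)–(iii) implies (iv).

For the work FR, take the cycle (10) with the empty word and $\theta=\pi/2$. Each flight starts from $f\otimes f$. If $f$ is not Gaussian, Eq. (14) gives $\langle q^2\rangle=1$ and
$$\langle H_N(q)\rangle=\frac{2\mu_N}{\pi}\int_0^{\pi/2}(\cos^Nt+\sin^Nt)\,dt\ne0.$$
This cannot be a limit of centered Gaussians. The work FR therefore fails for some record with finite bursts. The theorem is proved. ∎

**Hard impacts.–** For hard particles, the impact rate is proportional to the relative speed. To model this, let an encounter produce the impact (2) with probability $\min(1,|u-v|/V)$, where $V$ is a large cutoff. For both laws of $u$ below, (K1) and (K2) are direct, and Harris' theorem gives (K3).

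If $u$ is Gaussian, the additive rule obeys detailed balance. The impact probability depends only on $|v'-v|=(1-\alpha)|u-v|$, so it preserves detailed balance. The rule is then Maxwellian, as in Ref. [8], and all the temperatures agree for every record.

If $u=u_0\cos\vartheta$, then $f$ has bounded support and is not Gaussian. For $u_0<v<V-u_0$, the mean velocity loss is $(1-\alpha)(v^2+u_0^2/2)/V$, so the rule is not linear either. Hard impacts with fixed-speed walkers therefore violate the FDR and equipartition for some records.

**Correlated impacts and drag.–** Two effects outside the theorem can be bounded for the additive rule. Recurrent collisions with one walker correlate the impacts. Let the $\xi_k$ form a stationary sequence of zero mean and unit variance, independent of the record, and set $\eta=\sum_{k\ne0}|\langle\xi_k\xi_0\rangle|$. Also add a drag force $-m\gamma_0v$ during flights. If no gap exceeds $\tau_*$, with $\omega_0\tau_*\le1$, then for all $t\ge0$ (SI, part F),
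$$\left|\frac{\kappa C_{xx}(t)}{T}-\frac{\kappa R_x(t)}{F_0}\right|\le\eta+\frac{16\,\gamma_0\tau_*}{1-\alpha^2}.\tag{16}$$
The drag term is small when collisions are frequent, and the term $\eta$ is small when impacts do not recur. Both conditions fail in the regimes where Ref. [6] reports a breakdown, namely few walkers and a heavy tracer respectively.

## 5. Summary and discussion

We have found a necessary and sufficient condition for a trapped tracer to have a consistent effective temperature under all collision statistics. The rule must be Maxwellian or linear. The two features that made the agreement in Ref. [6] surprising, inertia and correlated non-exponential collision times, are then irrelevant. The theorem also shows that, when required for all records, the FDR and equipartition are the same condition, while the work FR is strictly stronger.

The result extends to smooth collisions in an isotropic trap of any dimension. Let the record also list the collision normals, with arbitrary correlations, and let $K$ act on the normal velocity. Both types of rule preserve the unit covariance, and a Maxwellian rule preserves the Gaussian law, so Section 3 applies. Records whose normals all lie along one axis reduce to Section 4.

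Three restrictions should be noted. First, the tracer does not alter the encounter times, and the rule does not depend on position. Second, the converse concerns all records, and does not exclude agreement for a particular one. We do not know whether renewal records alone force the same classification. Third, we do not claim that the bristlebot bath belongs to either class. Equations (7), (9) and (16) identify mechanisms compatible with the observations, but are not fits to them. Equation (6) offers a direct test, because it compares a response measurement with an independent measurement of fluctuations.

## References

1. R. Kubo, Rep. Prog. Phys. **29**, 255 (1966).
2. L. F. Cugliandolo, J. Phys. A **44**, 483001 (2011).
3. A. Puglisi, A. Sarracino and A. Vulpiani, Phys. Rep. **709–710**, 1 (2017).
4. L. Hecht, L. Caprini, H. Löwen and B. Liebchen, J. Chem. Phys. **161**, 224904 (2024).
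5. D. Boriskovsky, B. Lindner and Y. Roichman, Soft Matter **20**, 8017 (2024).
6. D. Boriskovsky, R. Goerlich, B. Lindner and Y. Roichman, arXiv:2508.07362.
7. R. Goerlich *et al.*, arXiv:2601.03245.
8. Ph. A. Martin and J. Piasecki, Europhys. Lett. **46**, 613 (1999).
9. A. Baldassarri *et al.*, arXiv:cond-mat/0501488.
10. A. Puglisi, A. Baldassarri and A. Vulpiani, arXiv:0705.2688.
11. G. Bunin, Y. Shokef and D. Levine, Phys. Rev. E **77**, 051301 (2008).
12. C. Di Bello, R. Majumdar, R. Marathe, R. Metzler and É. Roldán, Ann. Phys. (Berlin) **536**, 2300427 (2024).
13. E. Barkai and V. N. Fleurov, Phys. Rev. E **58**, 1296 (1998).
14. I. Santra and K. S. Olsen, arXiv:2506.08876.
15. V. Garzó, arXiv:cond-mat/0403117.
16. A. V. Plyukhin, arXiv:2601.16114.
17. G. Pólya, Math. Z. **29**, 549 (1929).

## Supplementary Information

### A. Finite bursts

In the cycle (10), replace each $\Pi$ by $n$ encounters, and separate consecutive encounters by flights of length $\delta_n\le n^{-2}$. Choose $\delta_n$ so small that, from any point with $|(q,p)|\le n$, the law after a burst is within Lévy–Prokhorov distance $1/n$ of the law for zero spacing. Weak continuity makes this possible. By (K3), a burst then converges weakly to $\Pi$, uniformly on bounded sets.

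To control moments, fix an even $r$ and let $\|\cdot\|$ be the $L^r$ norm. A short flight adds at most $\delta_n\|p\|$ to $\|q\|$, and at most $\delta_n\|q\|$ to $\|p\|$. An encounter gives $\|p'\|\le\lambda_r^{1/r}\|p\|+C_r^{1/r}$. Set $L=1+\|q\|+\|p\|$ before a burst. Since $n\delta_n\to0$, after the burst
$$\|q'\|\le\|q\|+o(1)L,\qquad\|p'\|\le C+o(1)L.$$
The first three operations of the cycle thus map $L$ to at most $C'+o(1)L$. The rest of the cycle multiplies $L$ by a factor bounded independently of $n$.

For large $n$, the $r$-th moments are therefore bounded uniformly in $n$ and in time. In every complete cycle, the state after the first three operations converges to $f\otimes f$, uniformly in the cycle number. The averages over the rest of the cycle converge by continuity. The short flights have total duration $O(n\delta_n)$ and contribute nothing in the limit. A uniformly random phase makes the record stationary.

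### B. The FDR implies equipartition

Take one of the records of part A, and a time $t$ below its smallest gap. The interval $(0,t]$ contains at most one encounter, and it contains one with probability $O(t)$.

Shift $q(0)$ by $d$. Without an encounter, $q(t)$ changes by $d\cos t$. With an encounter, the incoming $p$ changes by $O(|d|t)$. Since $a$ is Lipschitz, the mean of $q(t)$ then changes by $d\cos t+O(|d|t^2)$. The response is thus $d[\cos t+O(t^3)]$, uniformly in $d$.

Second moments are bounded, so $\langle[q(t)-q(0)]^2\rangle=t^2\langle p^2\rangle+O(t^3)$. Hence
$$\langle q(t)q(0)\rangle=\langle q^2\rangle-\tfrac12t^2\langle p^2\rangle+O(t^3).$$
The response is proportional to this correlation only if $\langle p^2\rangle=\langle q^2\rangle$.

### C. Proof of the lemma

Define
$$B(y)=\frac1{\sqrt{2\pi(1+y)}}\int\Phi(p)\,e^{-p^2/[2(1+y)]}\,dp .$$
This function is analytic for ${\rm Re}\,y>-1$. The heat equation gives $B^{(i)}(0)=2^{-i}\Phi_{2i}$. For ${\rm Re}\,y\ge0$ we have ${\rm Re}\,(1+y)^{-1}\ge|1+y|^{-2}$, so $B$ grows at most polynomially there.

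After subtracting a polynomial, the Taylor series of $B$ is supported on a set $S$ of $h\le\lfloor J/2\rfloor$ residue classes modulo $J$. If $h=0$, then $B$ is a polynomial. Otherwise write $B=\sum_{r\in S}B_r$, where $B_r$ collects the powers in class $r$. With $\zeta=\exp(2\pi{\rm i}/J)$,
$$B(\zeta^ky)=\sum_{r\in S}\zeta^{kr}B_r(y),\qquad|y|<1.$$
For any $h$ consecutive values $k=k_0,\dots,k_0+h-1$, this is an invertible Vandermonde system for the $B_r$. So there are constants $c_{k_0,k}$ with
$$B(y)=\sum_{k=k_0}^{k_0+h-1}c_{k_0,k}\,B(\zeta^ky).\tag{17}$$
The right side is analytic on the convex set where ${\rm Re}\,\zeta^ky>-1$ for all these $k$. This set contains the unit disk.

For any $y$, at least $\lfloor J/2\rfloor$ consecutive points $\zeta^ky$ lie in the closed right half-plane. The convex sets therefore cover the plane. Their pairwise intersections are convex and contain the disk, so the continuations (17) agree. Thus $B$ is entire.

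The same choice of $k_0$ bounds $B(y)$ by a polynomial in $|y|$. By Liouville's theorem, $B$ is a polynomial. Hence $\Phi$ has finitely many nonzero Hermite coefficients. By completeness of the $H_j$ and continuity, $\Phi$ is a polynomial. ∎

### D. Loss of the initial state

Call a record resonant if all its gaps are multiples of $\pi$. Otherwise, by recurrence, infinitely many gaps stay away from those multiples.

For a linear rule, let $D$ be the second-moment matrix minus the identity. Flights preserve its Frobenius norm. An encounter multiplies $D_{qp}$ by $\alpha$ and $D_{pp}$ by $\beta$, and leaves $D_{qq}$ unchanged. The norm survives two consecutive encounters only if $D_{qq}$ is the only nonzero entry both before and after the flight between them. This requires a gap that is a multiple of $\pi$. Hence $D\to0$ for non-resonant records. The same argument for vectors gives $G(t,t')\to0$ as $t'\to-\infty$.

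### E. The bound on $T_{\rm FR}$

For the additive rule, set $g_t(t')=G_{qp}(t,t')$. In the NESS,
$$q(t)=\sum_{t_k\le t}h_k(t)\,\xi_k,\qquad h_k(t)=\sqrt{1-\alpha^2}\,g_t(t_k^+).$$
Consider the scalar product of the $q$-rows of $G(t,t')$ and $G(0,t')$, for $t\geq 0$ and with drag included in $G$. It equals $G_{qq}(t,0)$ at $t'=0$ and vanishes as $t'\to-\infty$. Going backward, it loses $h_k(t)h_k(0)$ at each encounter, and it decreases at rate $2\gamma_0g_tg_0$ in flight. Hence
$$\sum_kh_k(t)h_k(0)+2\gamma_0\int_{-\infty}^0g_tg_0\,dt'=G_{qq}(t,0).\tag{18}$$

Without drag, $\sum_kh_k^2=1$. Going backward, $g_0$ starts at zero, changes at rate at most 1, and is multiplied by $\alpha$ at each encounter. So $|g_0|\le\tau_*/(1-|\alpha|)$, and $\sum_kh_k^4\le\max_kh_k^2\le Q$.

For fixed-speed walkers, $\xi=\sqrt2\cos\vartheta$ and $E\,e^{y\xi}=\mathrm I_0(\sqrt2y)$, a modified Bessel function. We have $\mathrm I_0(z)=\prod_i(1+z^2/j_i^2)$, where the Bessel zeros obey $\sum j_i^{-2}=1/4$ and $\sum j_i^{-4}=1/32$. Using $x-x^2/2\le\ln(1+x)\le x$, the function $\Lambda(y)=\ln\langle e^{yq}\rangle$ satisfies
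$$\frac{y^2}2-\frac{Qy^4}{16}\le\Lambda(y)\le\frac{y^2}2 .$$

Take $d>0$. Equation (8) reads $\Lambda(y)/y=d$ with $y=2dT/T_{\rm FR}$, and its left side increases with $y$. At $y=2d$, the left side is at most $d$. At $y=2d/\sigma$, with $\sigma=1-Qd^2\ge3/4$, it is at least
$$d+\frac{Qd^3}{\sigma}\Big(1-\frac1{2\sigma^2}\Big)\ge d.$$
The root lies between these two points, which proves Eq. (9).

### F. The bound for correlated impacts and drag

The scaled response remains $\langle G_{qq}(t,0)\rangle$. Equation (18) at equal times gives $\sum_kh_k^2\le1$. By the Cauchy–Schwarz inequality, the conditional correlation $\sum_{k,l}h_k(t)h_l(0)\langle\xi_k\xi_l\rangle$ differs from its diagonal part by at most $\eta$. It remains to bound the integral in Eq. (18).

Within a gap, $g=g_t$ obeys $g''-\gamma_0g'+g=0$. Suppose that $|g|$ has its maximum $g_*$ at an interior point $t_*$. For $t'<t_*$ in the gap,
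$$|g'(t')|=\Big|\int_{t'}^{t_*}e^{-\gamma_0(t''-t')}g(t'')\,dt''\Big|\le g_*(t_*-t').$$
Since $\tau_*\le1$, the value of $|g|$ at the left end is at least $g_*/2$. In all cases, $g_*$ is at most twice the larger endpoint value.

We also have $g(t_k^-)=\alpha g(t_k^+)$ and $g_t(t)=0$. Summing over gaps gives
$$\int g^2\,dt'\le8\tau_*\sum_kg(t_k^+)^2\le\frac{8\tau_*}{1-\alpha^2}.$$
By the Cauchy–Schwarz inequality, the drag term in Eq. (18) is at most $16\gamma_0\tau_*/(1-\alpha^2)$ in modulus. This proves Eq. (16).
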